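\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\sS}{\mathfrak{s}^{\rm (S)}}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rh}{\mathcal{R}}

\title{\bf Sphericity does not decide the embeddability of\\ Kerr black holes with synchronised hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kerr horizon can be embedded in Euclidean 3-space iff its sphericity $\s$ does not exceed $\sS\approx1.236$. Numerical work by Delgado, Herdeiro and Radu indicated that the same threshold holds for Kerr black holes (BHs) with synchronised scalar hair. We show analytically that it does not, assuming only that the hairy solutions depend differentiably on their parameters at the Kerr limit. We obtain the exact first order deformation of the horizon by a scalar cloud and determine its sign. For the fundamental $m=1$ family, all its radial overtones, and the nodeless families with large $m$, the sphericity strictly increases as the line of marginally embeddable solutions leaves Kerr. Near that point $\s\leqslant\sS$ is therefore sufficient, but not necessary, for embeddability. For hair with fixed $m$ and large angular number the sphericity decreases, and the condition is necessary but not sufficient.
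\end{abstract}

\section{Introduction}

Rotation flattens the horizon of a Kerr BH. At dimensionless spin $j=\sqrt3/2$, the \textit{Smarr point}, the Gaussian curvature vanishes at the poles. Beyond it the horizon cannot be realised as a surface of revolution in Euclidean 3-space, $\mathbb{E}^3$~\cite{Smarr} (see~\cite{Ong} for a recent account). The Smarr point can also be located by the \textit{sphericity} $\s$, the ratio of the equatorial to the polar circumference, which there equals $\sS\approx1.23601$.

Kerr BHs with synchronised scalar hair~\cite{HR} branch off those Kerr BHs that support a stationary scalar cloud~\cite{Hod,Benone}. For them the Smarr point extends to a \textit{Smarr line} of marginally embeddable solutions. Delgado, Herdeiro and Radu~\cite{DHR1} found that $\s=\sS$ along this line, within numerical error, for azimuthal index $m=1$. They concluded that comparing $\s$ with $\sS$ gives a necessary and sufficient test of embeddability. The same was found for $m=2$~\cite{DHR2}. Departures were later seen for an axionic self-interaction, and were attributed to that interaction~\cite{DHR3}. To our knowledge, the criterion for a free field has been neither derived nor refuted.

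Here we compute the slope of $\s$ along the Smarr line at its Kerr endpoint. We prove that it is positive for the very family studied in~\cite{DHR1}, and that it takes both signs among the higher harmonics. Thus the criterion is not exact. Near the Smarr point precisely one of its two implications survives, and we determine which.

Tidal deformations of the Kerr horizon were related to the Teukolsky equation in~\cite{Hartle,OH}. Stationary axisymmetric perturbations have recently been reconstructed outside their sources~\cite{KK}. A cloud, however, extends to the horizon, where its stress tensor does not vanish. To handle this we combine Wald's adjoint method~\cite{Wald} with a non-vacuum version of the horizon equation of Lewandowski and Paw{\l}owski~\cite{LP}.

Section~\ref{s2} expresses embeddability and sphericity through a single function. Section~\ref{s3} computes the response of this function to the hair and establishes the signs. Section~\ref{s4} collects the results.

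\section{Kerr Black Holes}\label{s2}

\subsection{Isometric embedding}

An axisymmetric, equatorially symmetric horizon of area $4\pi\Rh^2$ has the metric
\begin{equation}
d\sigma^2=\Rh^2\left(\frac{dy^2}{f}+f\,d\varphi^2\right),\qquad \frac1f=\frac1w-b(y)\ ,\qquad w\equiv1-y^2\ ,
\end{equation}
with $b$ smooth and even on $[-1,1]$. For Kerr, with horizon radius $r_+$, one has $y=\cos\theta$ and $\Rh^2=r_+^2+a^2$, and $b=a^2/\Rh^2$ is constant~\cite{Smarr}. The Smarr point is $b=1/4$.

The Gaussian curvature is $\mathcal K=-f''/2\Rh^2$, and at the poles $\Rh^2\mathcal K=1-4b(1)$. As in~\cite{DHR1}, embeddable means embeddable as a surface of revolution, which is equivalent to $|f'|\leqslant2$. Since $f'(\pm1)=\mp2$, the embedding fails if $b(1)>1/4$ and exists if $\mathcal K\geqslant0$ everywhere. At the Smarr point $\mathcal K\propto w/(3+y^2)^3$, whose only zeros are simple and lie at $y=\pm1$. Hence, for $b$ close to $1/4$ in $C^3$,
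\begin{equation}\label{emb}
\text{the horizon is embeddable}\quad\Longleftrightarrow\quad b(1)\leqslant 1/4\ .
\end{equation}

\subsection{Sphericity}

In these variables
\begin{equation}
\frac{\pi}{\s}=\sqrt{1-b(0)}\int_0^\pi\sqrt{1-b(\cos\theta)\sin^2\theta}\ d\theta\ .
\end{equation}
Linearising at the Smarr point gives
\begin{equation}\label{ds}
\delta\ln\s=\frac23\,\delta b(0)+\frac{\sqrt3\,\sS}{4\pi}\int_0^\pi\frac{\delta b(\cos\theta)\,\sin^2\theta}{\sqrt{1-\frac14\sin^2\theta}}\,d\theta\ .
\end{equation}
All the weights are positive. On the Smarr line $\delta b(1)=0$, so the sign of $\delta b(y)-\delta b(1)$, if uniform in $y$, is that of $\delta\s$.

\section{Kerr BHs with Scalar Hair}\label{s3}

We use the model of~\cite{HR,DHR1}, with $G=c=1$. The field has mass $\mu$ and the form $\Psi\propto\phi\,e^{i(m\varphi-\omega t)}$, with $\omega=m\Omega_H$ and $m\geqslant1$. Near Kerr, an equatorially symmetric family of hairy BHs is labelled by the spin of the Kerr limit and by a squared amplitude $\varepsilon\geqslant0$, such that $\Psi/\sqrt\varepsilon$ tends to a cloud as $\varepsilon\to0$.

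\textbf{Assumption.} The metric and its coordinate derivatives are $C^1$ in these two parameters up to $\varepsilon=0$, uniformly up to the bifurcate horizon and with the usual fall-off at infinity.

This is the standard assumption of perturbation theory, and we do not prove it. The families have been constructed numerically in~\cite{HR,DHR2,WLW}. For large $m$, nodeless curves of solutions bifurcating from Kerr were constructed rigorously in~\cite{CSR}.

A dot denotes $\partial_\varepsilon$ at the Smarr point. We choose units with $r_+-M=1$, so that
\[
M=2\ ,\quad a=\sqrt3\ ,\quad r_+=3\ ,\quad \Rh^2=12\ ,\quad \omega=m/\sqrt{48}\ ,
\]
and we write
\begin{gather*}
x=r-M\ ,\quad z=\frac1{x+1}\ ,\quad \Delta=x^2-1\ ,\quad \Gamma=r-iay\ ,\quad \Sigma=\Gamma\Gb\ ,\quad X=\Gamma-M\ ,\\
\alpha=\omega(1+4z)\ ,\quad \beta=\frac mw-a\omega\ ,\quad \nu^2=\mu^2-\omega^2\ ,\quad \eta=3\nu^2\ .
\end{gather*}
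Subscripts $x,y$ denote derivatives. Integrals run over $x\geqslant1$ and $|y|\leqslant1$, and $\int_H$ is the $y$ integral at $x=1$.

The Klein-Gordon equation is
\begin{equation}\label{KG}
(\Delta\phi_x)_x+(w\phi_y)_y=V\phi\ ,\qquad V=-\Delta\alpha^2+w\beta^2+\mu^2\Sigma\ .
\end{equation}
A cloud is a solution $\phi=R(x)S(y)$ that is regular at the horizon and decays exponentially. Its factors obey
\begin{equation}\label{sep}
(wS')'=\Big(\frac{m^2}{w}+\eta y^2-E\Big)S\ ,\qquad (\Delta R')'=UR\ ,\qquad U=E+\nu^2r^2-m^2\Big(\frac12+\frac x{12}-\frac{2z}3\Big)\ .
\end{equation}
The angular number $\ell\geqslant m$ labels the eigenvalue $E$, which equals $\ell(\ell+1)$ for $\eta=0$. Multiplying the radial equation by $FR$, for a smooth decaying or constant $F(x)$, gives
\begin{equation}\label{en}
\int F\,(\Delta R'^2+UR^2)=\frac12\int(\Delta F')'R^2\ .
\end{equation}

\subsection{Horizon deformation}

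\paragraph{Teukolsky equation.} We use signature $(+,-,-,-)$ and the Kinnersley tetrad $(\mathbf l,\mathbf n,\mathbf m,\bar{\mathbf m})$. Write $\mathbf m=-c\,\mathbf e$, where $c=\sqrt{w/2}/\Gb$ and $\mathbf e=\partial_y-(i/w)\partial_\varphi-ia\partial_t$. The stress tensor of the cloud has components
\begin{equation}\label{ABC}
A\equiv T_{\mathbf{ll}}=2(\phi_x^2+\alpha^2\phi^2)\ ,\quad B\equiv T_{\mathbf{le}}=2(\phi_x\phi_y+i\alpha\beta\phi^2)\ ,\quad C\equiv T_{\mathbf{ee}}=2(\phi_y^2-\beta^2\phi^2)\ .
\end{equation}
On the horizon, $\Sigma T_{\mathbf{ln}}$ equals $L\equiv\Delta\phi_x^2+w\phi_y^2+V\phi^2$. With $\dot\psi_0=wu$, the sourced Teukolsky equation~\cite{Teuk} reads
\begin{gather}\label{teu}
\Delta^{-2}(\Delta^3u_x)_x+w^{-2}(w^3u_y)_y=4\pi\Gamma^{-3}\left[(\Gamma^4J_1)_y+(\Gamma^4J_2)_x\right],\\
J_1=(A/\Gb)_y-(\Gb B)_x/\Gb^2\ ,\qquad J_2=(C/\Gb)_x-(\Gb B)_y/\Gb^2\ .\nonumber
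\end{gather}

\paragraph{Horizon equation.} The Kinnersley tetrad is regular on the past horizon, where $\mathbf n$ is tangent to the generators. In the hairy spacetime choose a Killing-invariant tetrad with this property. A null rotation about $\mathbf n$ sets $\psi_1=0$ on the horizon, since $\psi_2\neq0$. There $\kappa'$, $\sigma'$, $\rho'$, $\psi_3$ and $\Phi_{12}$ vanish. One Ricci identity and two Bianchi identities (\cite{PR}, Section 4.12) then reduce to
\begin{gather}
2\gamma\sigma=\Phi_{02}-(\eth-\tau)\tau\ ,\qquad 3\tau\psi=\eth\psi+\mathcal Y\ ,\qquad -4\gamma\psi_0=3\sigma\psi-2\pi\varepsilon\,wJ_2/\Gb+o(\varepsilon)\ ,\label{ghp}\\
\psi\equiv\psi_2-\Phi_{11}-\Pi\ ,\qquad \mathcal Y\equiv(\eth-\tau)(\Phi_{11}+3\Pi)-(\eth'-\bar\tau)\Phi_{02}-2\gamma\Phi_{01}\ .\nonumber
\end{gather}
In the background $2\gamma=1/\Sigma$, $\tau=c\,\Gamma_y/\Gamma$ and $\psi=-M/\Gamma^3$. On a quantity of spin weight $k$ and boost weight zero, $\eth=-c^{k+1}\partial_y\,c^{-k}$. Therefore $\mathcal Y=4\pi\varepsilon\,cY+o(\varepsilon)$, with
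\[
Y=-\frac1\Gamma\Big(\frac L\Gb\Big)_y+\frac{\Gamma}{2w}\Big(\frac{w^2C}{\Gamma^2\Gb}\Big)_y+\frac B\Sigma\ .
\]

The real part of $\psi$ is $-\mathcal K/2$ (\cite{PR}, Section 4.14), and its imaginary part is odd in $y$. We may thus write $\psi=\mathcal E''/4\Rh^2$, where ${\rm Re}\,\mathcal E=f$ and ${\rm Im}\,\mathcal E$ is odd with vanishing derivative at the poles. The second equation in~\eqref{ghp} gives
\[
(\eth-\tau)\tau=-\psi^{1/3}\eth^2\psi^{-1/3}+\frac{(\eth-5\tau)\mathcal Y}{3\psi}+o(\varepsilon)\ .
\]
In vacuum, $\eth^2\psi^{-1/3}=0$ is the type D equation of~\cite{LP}. Now eliminate $\sigma$, linearise, and use $\Gamma^{-2}(\Gamma^4\dot{\mathcal E}'')''=(\Gamma^2\dot{\mathcal E})''''$. The result, at $x=1$, is
\begin{equation}\label{hor}
\frac{(\Gamma^2\dot{\mathcal E})''''}{4\Rh^2}=4u-4\pi\left[\Gamma J_2+\frac{3MC}{\Gamma}-\frac{(\Gamma^5Y)_y}{\Gamma^3}\right].
\end{equation}

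For Kerr, ${\rm Im}\,\mathcal E(1)=2a/r_+$. A change of the Kerr spin solves the homogeneous version of~\eqref{hor} and shifts $b$ by a constant, leaving $b(y)-b(1)$ unchanged. Subtracting such a change, we arrange that $\dot{\mathcal E}=\dot{\mathcal E}'=0$ at both poles. Then
\begin{equation}\label{chi}
\Gamma^2\dot{\mathcal E}=w^2\chi(y)\ ,\qquad \dot b=\dot f/f^2={\rm Re}\,(\Gb^2\chi)/\Rh^4\ ,
\end{equation}
with $\chi$ smooth.

\paragraph{Multipoles.} For $n\geqslant2$, let $\lambda_n=(n-1)n(n+1)(n+2)$ and
\[
\Theta=q_n(x)\vartheta_n(y)\ ,\qquad q_n=\tfrac12\Delta^2Q_n''\ ,\qquad \vartheta_n=w^2P_n''/\lambda_n\ ,
\]
where $P_n,Q_n$ are Legendre functions. Then $q_n(1)=1$, $\vartheta_n''=P_n$, and
\begin{equation}\label{adj}
\Delta\Theta_{xx}-2x\Theta_x+w\Theta_{yy}+2y\Theta_y=0\ .
\end{equation}
Equivalently, $\Theta/(\Delta w)^2$ solves~\eqref{teu} without source.

Multiply~\eqref{teu} by $\Theta$ and integrate. Since $u$ and $xu_x$ vanish at infinity, the left side gives $-4\int_H\Theta u$. Two integrations by parts turn the right side into
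\[
4\pi\iint\mathcal B+4\pi\int_H\left[-\Gamma\Theta J_2+\frac{(\Gamma\Theta_x-3\Theta)C-(\Gamma\Theta_y+3ia\Theta)B}{\Gb}\right],
\]
where
\begin{equation}\label{B}
\mathcal B=\frac\Gamma\Gb\left(A\Theta_{yy}+C\Theta_{xx}-2B\Theta_{xy}\right)+\frac2\Gb\left(iaA\Theta_y-C\Theta_x\right)+\frac{4B}{\Gb^2}\left(r\Theta_y+a^2y\Theta_x\right).
\end{equation}
Insert $u$ from~\eqref{hor} and integrate the $Y$ term by parts. The horizon terms in $J_2$ and $B$ cancel directly. By~\eqref{adj}, those in $C$ add up to $3\Theta C\,[(M-1)r_+-a^2]/\Sigma=0$. What remains is
\begin{equation}\label{In}
\int\vartheta_n\,(w^2\chi)''''=-16\pi\Rh^2\,\I_n\ ,\qquad \I_n\equiv\iint\mathcal B+\int_H\frac L\Gb\left(\Gamma\Theta_{yy}+2ia\Theta_y\right).
\end{equation}
By equatorial symmetry, $\I_n$ is real for even $n$ and imaginary for odd $n$.

Since $(w^2P_n'')''=\lambda_nP_n$, equation~\eqref{In} gives $\chi=-96\pi\sum_n(2n+1)\I_nP_n''/\lambda_n$. Hence
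\begin{equation}\label{J}
\dot b(y)-\dot b(1)=\frac\pi3\,w\,\J(y)\ ,\qquad \J=\sum_{n\geqslant2}\J_n\ ,\qquad \J_n=-\frac{2(2n+1)}{\lambda_n\,w}\,{\rm Re}\left[\I_n\Gb^2P_n''\right]_1^y\ ,
\end{equation}
with $\Gb=3+iay$. The first terms are
\begin{equation}\label{first}
\J_2=-\tfrac{15}4\,\I_2\ ,\qquad \J_3=-\tfrac{21}2a\,{\rm Im}\,\I_3\ ,\qquad \J_4=\tfrac38(45-21y^2)\,\I_4\ .
\end{equation}

We also need a bound valid for all $n$. An even function $F$ obeys $|F(y)-F(1)|\leqslant\frac12w\sup|F''|$. Moreover $|\Gb|^2\leqslant12$ on the horizon, and the derivatives of $P_n$ are largest in modulus at $y=1$. Since $(6P_n''''+12P_n'''+3P_n'')(1)=\lambda_n^2/64$, we obtain
\begin{equation}\label{Jn}
|\J_n|\leqslant\frac{(2n+1)\lambda_n}{32}\,|\I_n|\ .
\end{equation}

\paragraph{Removing the denominators.} Define $\hat A,\hat B,\hat C$ by~\eqref{ABC}, with $\alpha,\beta$ replaced by $\hat\alpha=\alpha-\omega$ and $\hat\beta=m/w$. Let $D=\partial_y+ia\partial_x$ and $\xi=2(D\Theta/\Gb)D$. Then
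\begin{equation}\label{div}
M\mathcal B=2\mathcal P+\partial_x\left(2\Delta\phi_x\,\xi(\phi)-\xi^xL\right)+\partial_y\left(2w\phi_y\,\xi(\phi)-\xi^yL\right),
\end{equation}
where
\begin{align}
2\mathcal P={}&\Gamma\,(\hat A\Theta_{yy}+\hat C\Theta_{xx}-2\hat B\Theta_{xy})-M(A\Theta_{yy}+C\Theta_{xx}-2B\Theta_{xy})\nonumber\\
&+2(\hat B+ia\hat A)\Theta_y-2(\hat C+ia\hat B)\Theta_x+2\nu^2\Gamma\phi^2D^2\Theta\ .\label{P}
\end{align}
To verify this, set $\gamma^{ij}={\rm diag}(\Delta,w)$. By~\eqref{KG}, the divergence in~\eqref{div} equals
\[
2\gamma^{ij}\phi_i\,\xi^k_{,j}\,\phi_k-(\xi^k\gamma^{ij})_{,k}\,\phi_i\phi_j-(\xi^kV)_{,k}\,\phi^2\ .
\]
The coefficients of $\phi_x^2$, $\phi_y^2$, $\phi_x\phi_y$ and $\phi^2$ on the two sides of~\eqref{div} then agree, by~\eqref{adj} and the relations $\Delta-a^2w=\Sigma-M(\Gamma+\Gb)$ and $\Delta\alpha+aw\beta=\omega\Sigma$.

The divergence integrates to $\int_H\xi^xL$. Using~\eqref{adj} once more, this cancels the pole in the horizon term of~\eqref{In}. With $M=2$ we arrive at
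\begin{equation}\label{Ipoly}
\I_n=\iint\mathcal P+\frac12\int_HL\left(X\Theta_{yy}+2ia\Theta_y\right).
\end{equation}

\paragraph{The radial weights.} Legendre's equation gives $q_n'=\frac12(n-1)(n+2)\Delta Q_n'$ and $q_n''=\frac12\lambda_nQ_n$. In particular $q_n'(1)=-\frac12(n-1)(n+2)$, and $q_n$ is a series in $1/x$ with positive coefficients, starting at $x^{1-n}$. Furthermore,
\begin{equation}\label{Qn}
x\,|Q_n^{(k)}|\leqslant|Q_{n-1}^{(k)}|\qquad(k=0,1,2;\ n\geqslant3)\ .
\end{equation}
For $k=0$ this follows from $Q_n=\int_0^\infty(x+\sqrt\Delta\cosh t)^{-n-1}dt$. For $k=1,2$ it follows from $xQ_n'-Q_{n-1}'=nQ_n$ and its derivative.

Write $q\equiv q_2$. The Legendre recurrence gives $xq=\frac45+\frac15q_3$, and $\Delta q''=4q+2xq'$. Together with the series, these imply
\begin{equation}\label{q}
\begin{gathered}
\frac4{5x}\leqslant q\leqslant\frac4{5x}+\frac1{5x^3}\ ,\qquad \frac qx\leqslant|q'|\leqslant\frac{2q}x\ ,\qquad q''\geqslant\frac{2q}{x^2}\ ,\qquad xq''\leqslant q''+2zq\ ,\\
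q_3\leqslant\frac qx\ ,\qquad |q_3'|\leqslant\frac{5|q'|}{2x}\ ,\qquad \frac{3|q_3'|}{x}\leqslant q_3''\leqslant\frac{5q''}x\ .
\end{gathered}
\end{equation}

\subsection{Sphericity of the fundamental family}

Let $m=\ell=1$, with any number of radial nodes. Put $\hat E=E-2$. By the Rayleigh principle, $0\leqslant\hat E\leqslant\eta/5$. The radial potential is
\[
U=U_0+\nu^2r^2+\hat E\ ,\qquad U_0=\frac32-\frac x{12}+\frac{2z}3\ .
\]

\paragraph{The cloud is weakly bound.} Let $v=\frac45z-\frac1{44}$. From $\int\Delta(R'-vR)^2\geqslant0$ and~\eqref{en} with $F=1$,
\[
\int\left[U-(\Delta v)'-\Delta v^2\right]R^2\leqslant0\ .
\]
If $\nu\geqslant1/44$, the bracket exceeds $0.02+(\frac9{110}+\frac1{484}-\frac1{12})x>0$, a contradiction. Therefore
\begin{equation}
\eta<1/640\ .
\end{equation}

Write $S=\sqrt w\,s$. The function $s=\sum s_ky^{2k}$ is entire, and we normalise it by $s_0=1$. Equation~\eqref{sep} gives $s_1=-\hat E/2$ and
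\[
[2k(2k+3)-\hat E]\,|s_k|\leqslant(2k+2)(2k+1)|s_{k+1}|+\eta|s_{k-1}|\ .
\]
Summing over $k\geqslant i$, the terms telescope and give $|s_i|\leqslant\eta|s_{i-1}|/27$ for $i\geqslant2$. Hence
\begin{equation}\label{sk}
|s_k|\leqslant(\eta/10)^k\ .
\end{equation}

Introduce $g_0=S^2$, $g_1=SS'$, $g_2=S'^2-S^2/w^2$, $g_3=S^2/w$ and $\mathsf a=R'^2+(\nu^2+z^2/3)R^2$. With $\hat\alpha=z/a$, equation~\eqref{P} becomes
\begin{align}
\mathcal P={}&\Theta_{yy}\,g_0\left[X\mathsf a+\left(2\nu^2-\tfrac1{24}-\tfrac z3\right)R^2\right]+\Theta_{xx}\left[Xg_2-g_3+\tfrac18g_0-\eta\Gamma g_0\right]R^2\nonumber\\
&-2\Theta_{xy}\left\{Xg_1RR'+i\left[(X\hat\alpha-2\omega)g_3+(\tfrac12\alpha-a\nu^2\Gamma)g_0\right]R^2\right\}\label{P1}\\
&+2\Theta_y\left[g_1RR'+iag_0R'^2+i\hat\alpha(g_3+zg_0)R^2\right]-2\Theta_x\left[(g_2-zg_3)R^2+iag_1RR'\right].\nonumber
\end{align}
On the horizon, $L=[wg_2+2g_3-\frac14g_0+\eta(3+y^2)g_0]R(1)^2$.

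\paragraph{Principal part.} Define $\I_n^0$ and $\J^0$ by setting $(g_0,g_1,g_2,g_3)=(w,-y,-1,1)$ and dropping the explicit factors $\nu^2$ and $\eta$, except in the real part of the coefficient of $\Theta_{yy}$. Orthogonality leaves only $n=2,3,4$, for which
\[
\vartheta_2=w^2/8\ ,\qquad \vartheta_3=yw^2/8\ ,\qquad \vartheta_4=w^2(7y^2-1)/48\ .
\]
Performing the $y$ integrals, and integrating $RR'$ by parts, we find
\begin{align*}
\I_2^0&=-\frac4{15}\left\{\int\left[xqR'^2+\left(\left(r\nu^2-\tfrac1{24}-\tfrac{z^2}3\right)q-(1+2z)q'+\tfrac{25}{56}q''\right)R^2\right]+\frac78R(1)^2\right\},\\
\I_3^0&=\frac{2ia}{105}\left\{\int\left[10q_3R'^2+\left(\tfrac{10}3z^2q_3-\tfrac{1+4z}6q_3'-2q_3''\right)R^2\right]+\frac{35}4R(1)^2\right\},\\
\I_4^0&=-\frac2{21}\int Q_4R^2\ .
\end{align*}
By~\eqref{first} and $Q_4\leqslant Q_2=q''/12$,
\begin{align}
\J^0\geqslant{}&\int\left(\tfrac45-\tfrac{29}5q_3\right)R'^2-\tfrac{35}8R(1)^2\label{J0}\\
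&+\int\left[\left(r\nu^2-\tfrac1{24}-\tfrac{z^2}3\right)q+(1+2z)|q'|+\tfrac5{16}q''+\tfrac65q_3''+\tfrac{1+4z}{10}q_3'-2z^2q_3\right]R^2\ .\nonumber
\end{align}

\paragraph{Remainder.} Consider a term $y^d\,\partial_y^i\partial_x^k\Theta$ in~\eqref{Ipoly}, and put $N=d+2-i$. Then $|\int y^d\vartheta_n^{(i)}|=(d!/N!)\int y^NP_n$. The last integral is non-negative and vanishes for $n>N$. For $n\leqslant N$, equation~\eqref{Qn} gives $|q_n^{(k)}|\leqslant\rho_k|q^{(k)}|$, where
\[
\rho_0=1\ ,\qquad \rho_1=(N-1)(N+2)/4\ ,\qquad \rho_2=\lambda_N/24\ .
\]
Finally, $\sum_n(2n+1)\lambda_n\int y^NP_n=16N(N-1)$, because $P_n''(1)=\lambda_n/8$. By~\eqref{Jn}, the term contributes to $\sum_n|\J_n|$ at most
\begin{equation}\label{wt}
\frac{d!}{2\,(N-2)!}\;\rho_k\,|q^{(k)}|
\end{equation}
times the modulus of its radial coefficient, and nothing if $N<2$.

By~\eqref{sk}, the corrections to $g_0,\dots,g_3$ that are linear in $s_1$ are majorised, coefficient by coefficient, by $\eta/5$ times
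\[
y^2+y^4\ ,\qquad y+2y^3\ ,\qquad 3y^2\ ,\qquad y^2\ ,
\]
respectively. Each further order carries a factor $\eta/10<1/6400$, whereas the non-zero weights~\eqref{wt} grow by at most a factor $15$ under $d\to d+2$. All higher orders together therefore add less than $1\%$. We apply~\eqref{wt} to these corrections and to the dropped terms, using $xq\leqslant1$, $|x\hat\alpha-2\omega|<0.29$ and $\alpha<0.434$. In units of $\eta$, and including the $1\%$, the bounds are:
\begin{center}
\begin{tabular}{l|l}
term & bound on its contribution to $|\J-\J^0|/\eta$\\ \hline
$\Theta_{yy}$ & $\int\,(6\mathsf a+2.1\,qR^2)$\\
$\Theta_{xx}$ & $\int\,(13x+73)\,q''R^2$\\
$\Theta_{xy}$ & $\int|q'|\,[(6x+22)|RR'|+(3x+24)R^2]$\\
$\Theta_y$ & $\int q\,(1.5|RR'|+2.2R'^2+0.3R^2)$\\
$\Theta_x$ & $\int|q'|\,(6|RR'|+4R^2)$\\
horizon & $41\,R(1)^2$
\end{tabular}
\end{center}
Adding them,
\begin{align}
\frac{|\J-\J^0|}{\eta}\leqslant{}&41R(1)^2+\int\left[9(R'^2+\nu^2R^2)+\frac{70}x|RR'|\right]\nonumber\\
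&+\int\left[(13x+73)q''+(3x+28)|q'|+2.4q+2z^2\right]R^2\ .\label{err}
\end{align}

\paragraph{Positivity.} The radial equation supplies two identities. Integrating the derivative of $q_3'(\Delta R'^2-UR^2)$, and using $\Delta q_3''-2xq_3'=10q_3$, gives
\[
\int q_3R'^2=\frac1{10}\int(q_3'U)'R^2-\frac12U(1)R(1)^2\ .
\]
Equation~\eqref{en} with $F=\frac34z^2$ gives
\[
\frac45\int R'^2=\int\left(\tfrac1{20}+\tfrac32z\right)R'^2+\int\left[\tfrac z{16}-\tfrac7{16}z^2(1+8z)-\tfrac34z^2(\nu^2r^2+\hat E)\right]R^2\ .
\]
Insert both in~\eqref{J0} and subtract the error bound~\eqref{err}. The terms can be grouped as follows, using~\eqref{q} and $0<z\leqslant1/2$.
\begin{enumerate}
\item Since $U(1)\geqslant7/4$, the coefficient of $R(1)^2$ is at least $\frac7{10}-41\eta>0$.
\item The terms $(rq-\frac34z^2r^2-9\eta)\,\nu^2R^2$ are non-negative, because $rq-\frac34z^2r^2\geqslant\frac1{20}$.
\item The coefficient of $R'^2$ is at least $3/(4x)$, and
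\[
\frac{3R'^2}{4x}-\frac{70\eta}{x}|RR'|\geqslant-\frac{0.004}{x}R^2\ .
\]
\item The coefficient of $R^2$ contains
\[
\left(\tfrac65-\tfrac{29}{50}U_0\right)q_3''+\left(\tfrac{1+4z}{10}-\tfrac{29}{50}U_0'\right)q_3'\ \geqslant\ -\frac{|q_3'|}{300}\ \geqslant\ -\frac{|q'|}{120}\ .
\]
Here the first bracket is positive, and we used $q_3''\geqslant3|q_3'|/x$. The remaining part of $-\frac{29}{50}(q_3'U)'$, which comes from $U-U_0$, is at least $-\eta(x+9)q''$.
\end{enumerate}
With $xq''\leqslant q''+2zq$, $x|q'|\leqslant2q$ and $\eta<1/640$, we conclude that $\J\geqslant\int\mathcal WR^2$, where
\begin{align*}
\mathcal W={}&0.1625\,q''+(0.947+2z)|q'|-\left(0.055+0.044z+\frac{z^2}3+\frac{2z^2}x\right)q\\
&+\frac z{16}-\frac7{16}z^2(1+8z)-0.0035z^2-\frac{0.004}x\ .
\end{align*}
By~\eqref{q}, the first line is at least $(0.9+z)q/x-0.055q$. The two bounds on $q$ and the relation $xz=1-z$ then give
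\[
\mathcal W\geqslant\frac{0.0145}x+\frac1{x^2}\left[0.64+0.8z-\frac7{16}(1-z)^2(1+8z)\right].
\]
The bracket is positive, since $(1-z)^2(1+8z)\leqslant1+6z-11z^2<1.42+1.8z$. We have thus shown that, for every cloud with $m=\ell=1$,
\begin{equation}\label{main}
\boxed{\ \dot b(y)-\dot b(1)\ \geqslant\ \frac{\pi}{210}\,(1-y^2)\int_1^\infty\frac{R^2}{x}\,dx\ }
\end{equation}

\subsection{Sphericity for higher harmonics}

We now consider two limits: (a) $\ell\to\infty$ at fixed $m$, with any number of radial nodes; (b) $\ell=m\to\infty$, with $R$ nodeless. We use the form~\eqref{In} and normalise $\int S^2=1$.

In both limits the horizon term and the region $x\leqslant2$ are negligible. Indeed, $U\geqslant\ell^2/6$ on $[1,4]$. So on $[1,2]$ both $R$ and $R'$ are $O(e^{-c_1\ell})$, for some $c_1>0$, relative to the $L^2$ norm of $R$ on $[3,4]$. The angular factors in $A,B,C,L$ are smooth, and their derivatives of any fixed order grow only polynomially in $\ell$. By~\eqref{Jn} and~\eqref{Qn}, their contribution to $\J$ is exponentially small. For $x\geqslant2$, equation~\eqref{Qn} makes the sum over $n$ converge geometrically.

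\paragraph{(a) Large $\ell$.} By~\eqref{en}, $U$ must be negative somewhere, which forces $\nu=O(1/\ell)$. Hence $S$ approaches an associated Legendre function, and $\int S^2P_2\to1/4$. The leading term of $\mathcal B$ at large $x$ is $AqP_2$, with $q\sim4/(5x)$. Bounding the other terms in~\eqref{B} gives
\[
\J=-6\omega^2\int S^2P_2\int\frac{R^2}x+O\left(\int\Big[\frac{R'^2}x+\frac{R^2}{x^2}+\frac{\ell^2R^2}{x^3}\Big]\right).
\]
Equation~\eqref{en} with $F=x^{-3}$ yields $\int(\Delta R'^2+\ell^2R^2)/x^3=O(\int R^2/x^2)$. The Cauchy-Schwarz inequality then gives $\int R^2/x^2=O(\ell^{-2}\int R^2/x)$. Consequently, uniformly in $y$,
\begin{equation}\label{neg}
\J=-\frac{m^2}{32}\,\big(1+o(1)\big)\int\frac{R^2}x<0\ .
\end{equation}

\paragraph{(b) Large $m$.} The Rayleigh principle gives $E=m^2+O(m)$ and $\int wS'^2=O(m)$, and shows that $S^2$ concentrates at $y=0$. The radial potential is
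\[
\frac U{m^2}=r^2\left(\frac{\nu^2}{m^2}-G\right)+O(1/m)\ ,\qquad G\equiv\frac{x-6-8z}{12r^2}\ .
\]
The derivative $G'$ has the sign of the decreasing function $14-x+24z+8z^2$. So $G$ has a unique maximum, at some $x_0\in(15,16)$.

Since $R$ is nodeless, $-\partial_x\Delta\partial_x+U$ is non-negative, while $U$ is negative somewhere. Testing with bump functions gives $\nu^2/m^2\to G(x_0)$. Normalise $\int r^2R^2=(x_0+2)^2$. Then~\eqref{en} with $F=1$ shows that $\int\Delta R'^2=o(m^2)$ and that $R^2$ concentrates at $x_0$.

Thus $\I_n/m^2$ tends to the value of~\eqref{B} at $(x_0,0)$, with
\[
A=2\bar\alpha^2\ ,\qquad B=\tfrac32i\bar\alpha\ ,\qquad C=-\tfrac98\ ,\qquad \bar\alpha\equiv\alpha(x_0)/m\in(0.178,\,0.181)\ .
\]
In this limit $\J_2/m^2\geqslant\frac{15}4\bar\alpha^2q>0.118\,q$, with $q=q(x_0)$. By~\eqref{Jn}, \eqref{Qn} and~\eqref{q}, the terms $n=3$, $n=4$ and $n\geqslant5$ contribute at most $0.06\,q$, $0.02\,q$ and $0.01\,q$ in modulus. Therefore $\J>0$ for all sufficiently large $m$.

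\section{Conclusions}\label{s4}

Near the Smarr point we may label a hairy family by $b(1)$ and $\varepsilon$. Equations~\eqref{ds} and~\eqref{J} then give
\begin{equation}
\ln\frac{\s}{\sS}=c_0\left[b(1)-\tfrac14\right]+\varsigma\,\varepsilon+o\left(\left|b(1)-\tfrac14\right|+\varepsilon\right),\qquad c_0>0\ ,
\end{equation}
where $\varsigma$ is a positively weighted average of $\J$. Combining this with~\eqref{emb}, and under the Assumption of Section~\ref{s3}, we have established the following in a neighbourhood of the Smarr point of each family.
\begin{itemize}
\item For $m=\ell=1$, with any number of radial nodes, equation~\eqref{main} gives $\varsigma\geqslant\frac\pi{315}\int R^2dx/x>0$. Every solution with $\s\leqslant\sS$ is embeddable. The converse fails: the hairy solutions on the Smarr line, and an open set of solutions next to it, are embeddable and have $\s>\sS$.
\item The same two statements hold for the nodeless families with $\ell=m$ sufficiently large.
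\item For any $m$ and sufficiently large $\ell$, equation~\eqref{neg} gives $\varsigma<0$. Every embeddable solution has $\s\leqslant\sS$, but an open set of solutions with $\s<\sS$ is not embeddable.
\end{itemize}
The first statement corrects the criterion of~\cite{DHR1} in the family for which it was proposed, and proves locally the half of it that survives. Across all the families, the condition $\s\leqslant\sS$ is neither necessary nor sufficient.

The calculation also suggests why the criterion works so well numerically. By~\eqref{chi}, a quadrupolar tide gives $\dot b\propto r_+^2-a^2y^2$. Its constant part imitates a change of spin, so only the $a^2y^2$ part separates sphericity from polar curvature. The tide is also weak, because the fundamental cloud is much larger than the BH. As an estimate only, a hydrogenic profile gives $\s-\sS\sim10^{-6}p$ on the Smarr line, where $p$ is the fraction of the mass in the hair. There is thus no conflict with the data of~\cite{DHR1}.

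Our results are local. They do not follow the Smarr line to large amplitude, nor do they address the criteria of~\cite{DHR1} based on the horizon spin and linear velocity. The sign for intermediate harmonics, such as $m=2$, is also left open, although~\eqref{J} and~\eqref{Ipoly} reduce it to integrals over the linear cloud.

\begin{thebibliography}{99}
\bibitem{Smarr} L. Smarr, Phys. Rev. D {\bf 7} (1973) 289.
\bibitem{Ong} Y. C. Ong, ``What does thermodynamic geometry know about the Kerr horizon?'', arXiv:2612.50940.
\bibitem{HR} C. A. R. Herdeiro and E. Radu, Phys. Rev. Lett. {\bf 112} (2014) 221101.
\bibitem{Hod} S. Hod, Phys. Rev. D {\bf 86} (2012) 104026.
\bibitem{Benone} C. L. Benone, L. C. B. Crispino, C. Herdeiro and E. Radu, Phys. Rev. D {\bf 90} (2014) 104024.
\bibitem{DHR1} J. F. M. Delgado, C. A. R. Herdeiro and E. Radu, ``Horizon geometry for Kerr black holes with synchronised hair'', arXiv:1804.04910.
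\bibitem{DHR2} J. F. M. Delgado, C. A. R. Herdeiro and E. Radu, ``Kerr black holes with synchronised scalar hair and higher azimuthal harmonic index'', arXiv:1903.01488.
\bibitem{DHR3} J. F. M. Delgado, C. A. R. Herdeiro and E. Radu, ``Kerr black holes with synchronised axionic hair'', arXiv:2012.03952.
\bibitem{Hartle} J. B. Hartle, Phys. Rev. D {\bf 9} (1974) 2749.
\bibitem{OH} S. O'Sullivan and S. A. Hughes, ``Strong-field tidal distortions of rotating black holes: Formalism and results for circular, equatorial orbits'', arXiv:1407.6983.
\bibitem{KK} D. Kofro\v{n} and P. Kotla\v{r}\'ik, ``Reconstruction of the Weyl-Lewis-Papapetrou metric for stationary and axially symmetric gravitational perturbations of a Kerr black hole'', arXiv:2608.24096.
\bibitem{Wald} R. M. Wald, Phys. Rev. Lett. {\bf 41} (1978) 203.
\bibitem{LP} J. Lewandowski and T. Paw{\l}owski, ``Geometric characterizations of the Kerr isolated horizon'', arXiv:gr-qc/0101008.
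\bibitem{WLW} Y.-Q. Wang, Y.-X. Liu and S.-W. Wei, ``Excited Kerr black holes with scalar hair'', arXiv:1811.08795.
\bibitem{CSR} O. Chodosh and Y. Shlapentokh-Rothman, Commun. Math. Phys. {\bf 356} (2017) 1155.
\bibitem{Teuk} S. A. Teukolsky, Astrophys. J. {\bf 185} (1973) 635.
\bibitem{PR} R. Penrose and W. Rindler, \textit{Spinors and Space-Time}, Vol. 1, Cambridge University Press (1984).
\end{thebibliography}

\end{document}
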